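\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\eps}{\varepsilon}

\title{Curvature bounds and the failure of Lipschitz transportation on manifolds}
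\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the curvature-dimension condition $\CD(\rho,\infty)$ does not suffice to transport the measure of a weighted manifold onto its bounded log-Lipschitz perturbations with a controlled Lipschitz constant, whichever map is used. No bound holds on spheres of a fixed dimension $n\geq 3$ with sectional curvature at least one, nor on closed four-manifolds whose Bakry-\'Emery tensor lies between two positive constants. For uniformly log-concave measures on the plane, no modulus of continuity can be guaranteed. The failure is generic: on a typical limit of $\CD(\rho,N)$ manifolds, the identity is the only Lipschitz map sending the measure to a comparable one. Gaussian isoperimetry and eigenvalue bounds nevertheless pass to the perturbations under $\CD(\rho,\infty)$ alone, with dimension-free constants.
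\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

A Lipschitz change of variables carries inequalities from one measure to another. If $T$ is $L$-Lipschitz, $T_\#\mu=\nu$, and $\mu$ satisfies Poincar\'e's inequality with constant $C$, then
$$\Var_\nu(f)=\Var_\mu(f\circ T)\leq C\int|\nabla(f\circ T)|^2\,d\mu\leq CL^2\int|\nabla f|^2\,d\nu .$$
Isoperimetric inequalities and lower bounds on all eigenvalues are carried in the same way. Caffarelli's theorem \cite{Caf00} provides such a map from the Gaussian measure onto any uniformly log-concave measure, with a dimension-free constant.

Two Riemannian versions of that theorem have been pursued. In the first, conjectured by E. Milman \cite{Mil18}, the source is a model space. This is now known to hold for two-spheres and for convex hypersurfaces of the round sphere \cite{AHZ26}, and to fail in general \cite{Ary26,LWX26,DM26}.

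In the second version one keeps the weighted manifold $(M,g,\mu=e^{-W}\Vol)$ and takes as target $\nu=e^{-V}\mu$, where $V$ is $K$-Lipschitz. The basic assumption is $\CD(\rho,\infty)$ with $\rho>0$, that is, $\Ric_W:=\Ric+\nabla^2W\succeq\rho g$. Fathi, Mikulincer and Shenfeld \cite{FMS24} proved that the diffusion transport map of Kim and Milman \cite{KM12} then has a dimension-free Lipschitz constant, provided that the Riemann tensor and certain derivatives of the curvature are bounded. L\'opez-Rivera \cite{Lop23} replaced these bounds by the inequality $\Gamma_3\geq\rho_2\Gamma_2$. In Euclidean space, Conforti and Eichinger \cite{CE25} showed that a two-sided bound on $\Ric_W=\nabla^2W$ is enough, and Gw\'o\'zd\'z \cite{Gwo26} obtained estimates for the optimal map.

Each of these results needs a second hypothesis, whereas the log-Sobolev inequality passes from $\mu$ to $\nu$ under $\CD(\rho,\infty)$ alone \cite{AS94}. Is the second hypothesis needed only for the particular maps that were studied? When $V$ has large oscillation there is an elementary obstruction on the line (Example \ref{exline}), which may well be known. It says nothing about bounded perturbations, or about closed manifolds of a given dimension, where Moser's theorem \cite{Mos65} always provides some smooth transport map. To our knowledge the question has been open in these cases. The following statement, which gathers Theorems \ref{thmsphere}, \ref{thmplane} and \ref{thmpinched}, answers it.

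\begin{thmA}
Let $K,L>0$. Each of the classes below contains a weighted manifold $(M,g,\mu)$ carrying a smooth $K$-Lipschitz function $V$, of oscillation at most $2K$, such that $\nu=e^{-V}\mu$ is a probability measure and no $L$-Lipschitz map pushes $\mu$ forward to $\nu$:
\begin{enumerate}[(i)]
\item for any fixed $n\geq3$, the unweighted $n$-spheres with sectional curvature at least $1$;
\item the Euclidean plane with a smooth weight satisfying $\nabla^2W\succeq I$;
\item the closed weighted four-manifolds with $g\preceq\Ric_W\preceq C_0\,g$, where $C_0$ is a universal constant.
\end{enumerate}
In (i), the modulus $Lr$ may be replaced by $Lr^\alpha$ for any $\alpha>2/n$. In (ii), it may be replaced by any modulus of continuity.
\end{thmA}

Thus the $\Gamma_3$ condition of \cite{Lop23} cannot be dropped, even if the Ricci bound is strengthened to a sectional one and the constant is allowed to depend on the dimension. By (iii), the theorem of \cite{CE25} does not extend to manifolds. The next result, Theorem \ref{thmgeneric}, shows that such examples are the rule.

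\begin{thmB}
Let $n\geq3$, $\rho>0$ and $N\in(n,\infty]$. In the measured Gromov-Hausdorff closure of the closed weighted $n$-manifolds satisfying $\CD(\rho,N)$, a Baire generic space $(X,d,\mu)$ has the following property. If $T\colon X\to X$ is Lipschitz and $\Lambda^{-1}\mu\leq T_\#\mu\leq\Lambda\mu$ for some $\Lambda$, then $T$ is the identity. For $N=\infty$ the same holds for H\"older maps of any exponent.
\end{thmB}

The counterexamples to Milman's conjectures all come with a violated eigenvalue inequality. Here no such violation is available, because $\mu$ and $\nu$ are comparable. We use instead \emph{thin points}, around which balls have unusually small measure. A regular transport map can only reach a thin point from a point that is at least as thin. If the thin points are ordered by thinness, they must therefore be fixed one after another, and if they are well spread, the map cannot move any mass. The work lies in fitting many thin points into each curvature class.

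Several ingredients are borrowed. Dense singularities were used to obstruct other kinds of regularity under a Ricci bound in \cite{DN23,HNW25}. The curvature of a time change was computed in \cite{Stu18}, and time changes were used to turn an averaged Ricci bound into a pointwise one in \cite{CMT23}. Gluing many Schwarzschild bubbles into a collapsing manifold goes back to Anderson \cite{And92}.

We do not know whether a uniform Lipschitz bound holds on collapsing unweighted surfaces, on Einstein manifolds, or under lower bounds on both Ricci curvature and volume. Our method also says nothing about contractions from the round sphere under a sectional curvature bound.

\subsection{Organization}
Section \ref{section2} fixes the notation. Section \ref{section3} introduces rigid spaces and the criterion by thin points. Section \ref{section4} deals with lower curvature bounds, and Section \ref{section5} with two-sided ones. Section \ref{section6} gives a consequence for Ricci limit spaces and shows which conclusions of the transport approach remain true.

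\section{Preliminaries and notations}
\label{section2}

Throughout, balls are closed, and $\nu\propto f\mu$ means that $\nu$ is the probability measure proportional to $f\mu$. A \emph{modulus} is a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. A map $T$ \emph{has modulus} $\omega$ if $d(Tx,Ty)\leq\omega(d(x,y))$ for all $x,y$.

\subsection{Weighted manifolds and time changes}
A weighted manifold is a complete connected Riemannian $n$-manifold without boundary, with a probability measure $\mu=e^{-W}\Vol$, where $W$ is smooth. It is \emph{unweighted} if $W$ is constant. We write $\Delta_W=\Delta-\nabla W\cdot\nabla$ and, for $N\in(n,\infty]$,
$$\Ric_{W,N}=\Ric+\nabla^2W-\frac{dW\otimes dW}{N-n},\qquad \Ric_W=\Ric_{W,\infty}.$$
The condition $\CD(\rho,N)$ means $\Ric_{W,N}\succeq\rho g$.

\begin{lem}[{\cite{Stu18}}]
\label{lemtimechange}
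Let $n\geq3$, and put $\kappa=(n-2)(N-2)/(N-n)$, or $\kappa=n-2$ if $N=\infty$. For a smooth function $u$ on a closed weighted manifold, let $g'=e^{2u}g$ and $\mu'\propto e^{2u}\mu$. The tensor of $(M,g',\mu')$ is
$$\Ric'_{W',N}=\Ric_{W,N}-(\Delta_Wu)\,g-\kappa\,du\otimes du-\frac{\kappa}{n-2}\,(du\otimes dW+dW\otimes du).$$
\end{lem}

\begin{proof}
Up to a constant, $W'=W+(n-2)u$. Insert this in the conformal change formulas
\begin{align*}
\Ric'&=\Ric-(n-2)(\nabla^2u-du\otimes du)-(\Delta u+(n-2)|\nabla u|^2)\,g,\\
\nabla'^2W'&=\nabla^2W'-du\otimes dW'-dW'\otimes du+(\nabla u\cdot\nabla W')\,g,
\end{align*}
add them, and subtract $dW'\otimes dW'/(N-n)$.
\end{proof}

\subsection{Metric measure spaces}
Let $\M$ be the set of isomorphism classes of compact metric spaces with a probability measure of full support, under measured Gromov-Hausdorff convergence \cite[Chapter 27]{Vil09}. A sequence converges if it can be embedded, together with its limit, in one compact metric space so that the sets converge in Hausdorff distance and the measures converge weakly. It is enough to find Borel $o(1)$-isometries to the limit under which the measures converge weakly.

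The Gromov-Hausdorff-Prokhorov distance is complete \cite{ADH13}. Full support is a $G_\delta$ condition, since it says that for every $j$ there is $r<1/j$ with $\inf_x\mu(B(x,r))>0$. Hence $\M$ is completely metrizable, and Baire's theorem applies to its closed subsets.

\begin{example}
\label{exline}
Let $\mu$ be the standard Gaussian measure conditioned on $[-R,R]$, and let $\nu\propto e^{Kx}\mu$. An $L$-Lipschitz map from $\mu$ to $\nu$ sends some $x\in[-R,R]$ to $-R$, so that $\mu(B(x,r))\leq\nu(B(-R,Lr))$. The density of $\nu$ at $-R$ is at most $e^{-KR}$ times the minimal density of $\mu$. Letting $r\to0$ gives $L\geq e^{KR}$. This bound is large only because the perturbation has large oscillation.
\end{example}

\section{Thin points and rigidity}
\label{section3}

In this section we isolate a property that rules out transport, give a criterion for it, and check that it is stable.

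\begin{definition}
Let $(X,d,\mu)\in\M$, let $\omega$ be a modulus, and let $\Lambda\geq1$ and $\eps>0$. A map $T\colon X\to X$ is \emph{$(\omega,\Lambda)$-admissible} if it has modulus $\omega$ and $\Lambda^{-1}\mu\leq T_\#\mu\leq\Lambda\mu$. The space is \emph{$(\omega,\Lambda,\eps)$-rigid} if every such map satisfies $\max_xd(Tx,x)<\eps$.
\end{definition}

\begin{lem}
\label{lemnotransport}
Let $f\colon X\to[-1,1]$ be $1$-Lipschitz with $\Var_\mu(f)\geq v>0$, and let $\nu\propto e^{-Kf}\mu$ with $K>0$. If $X$ is $(\omega,e^{2K},Ke^{-2K}v)$-rigid, then no map with modulus $\omega$ pushes $\mu$ forward to $\nu$.
\end{lem}

\begin{proof}
Such a map $T$ would be $(\omega,e^{2K})$-admissible. With $Z=\int e^{-Kf}d\mu\leq e^K$,
\begin{align*}
\max_xd(Tx,x)&\geq\int f\,d\mu-\int f\,d\nu\\
&=\frac1{2Z}\iint(f(x)-f(y))\big(e^{-Kf(y)}-e^{-Kf(x)}\big)\,d\mu(x)\,d\mu(y)\geq Ke^{-2K}v,
\end{align*}
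which contradicts rigidity.
\end{proof}

The next lemma is the common tool in all our constructions. The points $p_i$ should be thought of as thinner and thinner as $i$ increases.

\begin{lem}
\label{lempin}
Let $b\geq0$, and let $p_1,\dots,p_k\in X$ be a $\theta$-dense set with $d(p_i,p_j)>2\omega(b)$ for $i\neq j$. Suppose that for every $i$, and every $x$ with $d(x,p_j)>b$ for all $j\geq i$, there is $r>0$ such that
\begin{equation}
\label{eqthin}
\mu(B(x,r))>\Lambda\,\mu\big(B(p_i,\omega(r))\big).
\end{equation}
Then $X$ is $(\omega,\Lambda,\eps)$-rigid for every $\eps>\omega(\theta)+\omega(b)+\theta$.
\end{lem}

\begin{proof}
Let $T$ be admissible. Its image is compact and has full measure, so $T$ is onto. We prove $d(Tp_i,p_i)\leq\omega(b)$ by downward induction on $i$.

Choose $x$ with $Tx=p_i$. For all $r$ we have $T(B(x,r))\subseteq B(p_i,\omega(r))$, so \eqref{eqthin} fails for all $r$. Hence $d(x,p_j)\leq b$ for some $j\geq i$, and then $d(Tp_j,p_i)\leq\omega(b)$. If $j>i$, the induction hypothesis would give $d(p_j,p_i)\leq2\omega(b)$. Therefore $j=i$, which completes the induction.

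Finally, any $x$ is within $\theta$ of some $p_i$, so $d(Tx,x)\leq\omega(\theta)+\omega(b)+\theta$.
\end{proof}

\begin{lem}
\label{lemstable}
\begin{enumerate}[(a)]
\item The $(\omega,\Lambda,\eps)$-rigid spaces form an open subset of $\M$.
\item Suppose that $A^{-1}d\leq d'\leq Ad$ and $A^{-1}\mu\leq\mu'\leq A\mu$. If $(X,d,\mu)$ is $(A\omega(A\,\cdot),A^2\Lambda,\eps/A)$-rigid, then $(X,d',\mu')$ is $(\omega,\Lambda,\eps)$-rigid.
\end{enumerate}
\end{lem}

\begin{proof}
Part (b) is immediate from the definition. For (a), let $X_j\to X$ inside a compact space $Z$, and let $T_j$ be admissible maps of $X_j$ that move some point by at least $\eps$. Along a subsequence, their graphs converge to a compact set $G\subseteq Z\times Z$, and the measures $(\mathrm{id},T_j)_\#\mu_j$ converge weakly to a measure on $G$ with first marginal $\mu$. Any two points $(x,y),(x',y')$ of $G$ satisfy $d(y,y')\leq\omega(d(x,x'))$. So $G$ is the graph of a map $T\colon X\to X$ with modulus $\omega$, and $T_\#\mu=\lim(T_j)_\#\mu_j$. This map is admissible and moves some point by at least $\eps$. Thus the non-rigid spaces form a closed set.
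\end{proof}

\section{Lower curvature bounds}
\label{section4}

We first place thin points on the boundary of a narrow convex domain of the plane. This one construction gives parts (i) and (ii) of Theorem A. We then insert thin points into an arbitrary weighted manifold, which gives Theorem B.

\subsection{A weighted lens}
For $\delta>0$ let $D_\delta=\{z=(x,y)\in\R^2:0\leq y\leq\delta(1-x^2)\}$, with the Euclidean distance.

\begin{proposition}
\label{proplens}
Let $\omega$ be a modulus, and let $\psi\colon(0,\infty)\to(0,\infty)$ be continuous and non-decreasing, with
\begin{equation}
\label{eqpsi}
\liminf_{r\to0}\,r^{-2}\,\omega(r)^2\,\psi(3\omega(r))=0.
\end{equation}
For all $\Lambda$ and $\eps$ there are $\delta\in(0,\frac12]$ and a concave $2$-Lipschitz function $h\colon D_\delta\to(0,1]$ with the following property. The space $D_\delta$, with the measure $m\propto\psi(h)\,dz$, is $(\omega,\Lambda,\eps)$-rigid, and each of the sets $\{x\geq\frac12\}$ and $\{x\leq-\frac12\}$ has $m$-measure at least $\frac18$.
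\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ with $\omega(\theta)+\theta<\eps/2$, and put $\delta=\theta/2$ and $D=D_\delta$. Let $x_1,\dots,x_k$ be distinct and $\delta$-dense in $[-1,1]$. The points $p_i=(x_i,\delta(1-x_i^2))$ are $\theta$-dense in $D$. Fix $b\in(0,1)$ such that
$$\omega(b)<\eps/2,\qquad 2\omega(b)<\min_{i\neq j}|p_i-p_j|,\qquad k\pi b^2\leq|D|/32 .$$
The function
$$\ell_i(x,y)=\delta(1-x^2)-y+\delta(x-x_i)^2$$
is affine and $2$-Lipschitz. It is non-negative on $D$, where it vanishes only at $p_i$. Hence there is $t_0\in(0,1]$ such that $\ell_j\geq t_0$ on $D\setminus B(p_j,b/2)$ for every $j$. By convexity, there is also $c>0$ such that $|D\cap B(z,r)|\geq cr^2$ for $z\in D$ and $r\leq1$.

Using \eqref{eqpsi}, choose successively $r_1,\dots,r_k\in(0,b/2]$ such that $t_i:=\omega(r_i)\leq t_{i-1}$ and
\begin{equation}
\label{eqchoice}
\Lambda\,\pi t_i^2\,\psi(3t_i)<c\,r_i^2\,\psi(t_{i-1}).
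\end{equation}
Define $h=\min\{t_0,\ \ell_1+t_1,\ \dots,\ \ell_k+t_k\}$.

On $D\cap B(p_i,t_i)$ we have $h\leq3t_i$. Now suppose that $|z-p_j|>b$ for all $j\geq i$. On $D\cap B(z,r_i)$ we have $\ell_j\geq t_0$ for $j\geq i$, and $\ell_j+t_j\geq t_{i-1}$ for $j<i$. So $h\geq t_{i-1}$ on this set. Thus \eqref{eqchoice} implies \eqref{eqthin} with $r=r_i$, and Lemma \ref{lempin} gives rigidity.

Each of the sets $\{\pm x\geq\frac12\}$ covers $\frac5{32}$ of the area of $D$. The function $h$ equals its maximum $t_0$ outside a set covering at most $\frac1{32}$ of that area. The last claim follows.
\end{proof}

\subsection{Positively curved spheres}

\begin{theorem}
\label{thmsphere}
Let $n\geq3$ and $K>0$, and let $\omega$ be a modulus with $\liminf_{r\to0}r^{-2/n}\omega(r)=0$. There is a smooth closed strictly convex hypersurface $M$ of the unit sphere $\Sph^{n+1}\subseteq\R^{n+2}$ with the following property. If $\mu$ is its normalized volume and $f$ is the first coordinate function, then no map of $M$ with modulus $\omega$ pushes $\mu$ forward to $\nu\propto e^{-Kf}\mu$.
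\end{theorem}

\begin{remark}
Such an $M$ is diffeomorphic to $\Sph^n$. By the Gauss equation its sectional curvature, and even its curvature operator, is at least $1$. In particular $\Ric\succeq(n-1)g$.
\end{remark}

\begin{proof}[Proof (of Theorem \ref{thmsphere})]
Put $A=5^n$, $v=A^{-2}/1000$, $\Lambda=e^{2K}$ and $\eps=Ke^{-2K}v$. In this proof, ``rigid'' means $(A\omega(A\,\cdot),A^2\Lambda,\eps/A)$-rigid. The function $\psi(t)=t^{n-2}$ satisfies \eqref{eqpsi} for the modulus $A\omega(A\,\cdot)$. So Proposition \ref{proplens} provides a rigid lens $D$ with measure $m\propto h^{n-2}dz$.

\emph{Step 1: a convex body.} For $\eta\in(0,1]$ let
$$Q_\eta=\{(z,w)\in D\times\R^{n-1}:|w|\leq\eta h(z)\}.$$
Since $h$ is concave, this is a convex body in $\R^{n+1}$. It lies in the ball of radius $\frac32$. Give $\partial Q_\eta$ its intrinsic distance $d_\eta$ and its normalized area.

The part of $\partial Q_\eta$ over $\partial D$ has area $O(\eta^{n-1})$. The area measure of the remaining part projects to
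$$|\Sph^{n-2}|\,(\eta h)^{n-2}\sqrt{1+\eta^2|\nabla h|^2}\,dz .$$
Since $\Sph^{n-2}$ is connected, a boundary point over $z$ is within distance $(1+\pi)\eta$ of $(z,\eta h(z)e_1)$. Hence
$$|z-z'|\leq d_\eta\big((z,w),(z',w')\big)\leq\sqrt{1+4\eta^2}\,|z-z'|+10\eta .$$
It follows that $\partial Q_\eta\to(D,m)$ in $\M$. By Lemma \ref{lemstable}(a) we can fix $Q=Q_\eta$ so that $\partial Q$ is rigid and both sets $\{\pm x>\frac13\}$ have measure greater than $\frac19$.

\emph{Step 2: smoothing.} There are convex bodies $Q^j$, with smooth boundary and positive definite second fundamental form, such that $Q\subseteq Q^j\subseteq\lambda_jQ$ \cite[Section 3.4]{Sch14}. Here $\lambda_j\downarrow1$, and dilations are centered at an interior point of $Q$. The nearest-point projections $\partial(\lambda_jQ)\to\partial Q^j\to\partial Q$ are onto, do not increase lengths or areas, and move points by $o(1)$. So the second projection is an $o(1)$-isometry under which the normalized areas converge. For large $j$, the hypersurface $\Sigma=\partial Q^j$ therefore has the two properties obtained in Step 1, and it lies in the ball of radius $2$.

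\emph{Step 3: passage to the sphere.} The map $G(X)=(X,1)/\sqrt{1+|X|^2}$ sends lines of $\R^{n+1}$ to great circles. So $M=G(\Sigma)$ is a smooth strictly convex hypersurface of $\Sph^{n+1}$. On $\{|X|\leq2\}$, the map $G$ multiplies lengths by factors in $[\frac15,1]$. Distances and normalized areas on $\Sigma$ and on $M$ thus agree up to the factor $A$. By Lemma \ref{lemstable}(b), $M$ is $(\omega,\Lambda,\eps)$-rigid.

Both sets $\{\pm f\geq\frac17\}$ have $\mu$-measure at least $1/(9A)$. Hence $\Var_\mu(f)\geq(9A)^{-2}(2/7)^2\geq v$, and Lemma \ref{lemnotransport} applies.
\end{proof}

\subsection{The Euclidean plane}

\begin{theorem}
\label{thmplane}
Let $K>0$ and let $\omega$ be any modulus. There is a probability measure $\mu=e^{-W}dx\,dy$ on $\R^2$, with $W$ smooth and $\nabla^2W\succeq I$, such that no map with modulus $\omega$ pushes $\mu$ forward to $\nu\propto e^{-K\sin x}\mu$.
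\end{theorem}

\begin{proof}
Let $\omega'=2\omega(2\,\cdot)$ and $\tau_j=3\omega'(1/j)$. The sum
$$\varphi(t)=\sum_{j\geq1}3\log j\,(2-t/\tau_j)_+$$
is locally finite on $(0,\infty)$. It is convex and non-increasing, and $\varphi(\tau_j)\geq3\log j$. So $\psi=e^{-\varphi}$ satisfies \eqref{eqpsi} for $\omega'$.

Put $\eps=Ke^{-2K}/200$, and let $(D,m)$ be the $(\omega',4e^{2K},\eps/2)$-rigid lens of Proposition \ref{proplens}. Since $|z|\leq1$ on $D$, the measure $m'\propto e^{-|z|^2/2}m$ agrees with $m$ up to the factor $\sqrt e$. Hence $(D,m')$ is $(\omega,e^{2K},\eps)$-rigid, and
$$\Var_{m'}(\sin x)\geq\frac{(2\sin\frac12)^2}{64e}\geq\frac1{200}.$$
By Lemma \ref{lemnotransport}, no map $D\to D$ with modulus $\omega$ pushes $m'$ forward to $\nu'\propto e^{-K\sin x}m'$.

The function $\varphi\circ h$ is convex, non-negative and Lipschitz on $D$. Let $\Phi_j$ be the mollification, at scale $j^{-2}$, of the convex function
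$$z\mapsto\min_{z'\in D}\{\varphi(h(z'))+j|z-z'|\}.$$
Then $\Phi_j\geq0$ is smooth and convex, and it tends to $\varphi\circ h$ on $D$ and to $+\infty$ elsewhere. By dominated convergence, $\mu_j\propto e^{-\Phi_j-|z|^2/2}dz$ tends to $m'$ in total variation, and $\nu_j\propto e^{-K\sin x}\mu_j$ tends to $\nu'$.

Suppose that for every $j$ some $T_j$ with modulus $\omega$ pushes $\mu_j$ forward to $\nu_j$. The balls $B(T_j0,\omega(1))$ have $\nu_j$-measure tending to $1$, so the points $T_j0$ are bounded. A subsequence therefore converges locally uniformly to a map $T$ with modulus $\omega$ and $T_\#m'=\nu'$. By continuity $T(D)\subseteq D$, which is a contradiction.
\end{proof}

\begin{remark}
Dimension two is the smallest possible here. Let $\mu$ be log-concave on $\R$, and let $\Lambda^{-1}\mu\leq\nu\leq\Lambda\mu$. The density of $\mu$ is a concave function of the quantile \cite{Bob96}. So the densities of $\mu$ and $\nu$ at their respective $u$-quantiles have ratio at most $\Lambda^2$, and the monotone map is $\Lambda^2$-Lipschitz.
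\end{remark}

\subsection{Generic rigidity}
Fix $n\geq3$, $\rho>0$ and $N\in(n,\infty]$. Let $\mathcal C\subseteq\M$ be the closure of the set of closed weighted $n$-manifolds satisfying $\CD(\rho,N)$. We call an exponent $\alpha$ \emph{allowed} if $\alpha=1$, or if $N=\infty$ and $0<\alpha<1$.

\begin{theorem}
\label{thmgeneric}
Let $\alpha$ be allowed and let $L,\Lambda,\eps$ be given. The $(Lr^\alpha,\Lambda,\eps)$-rigid closed weighted $n$-manifolds satisfying $\CD(\rho,N)$ are dense in $\mathcal C$.

Consequently, $\mathcal C$ contains a dense $G_\delta$ set of spaces on which the identity is the only map $T$ that is H\"older with an allowed exponent and satisfies $\Lambda^{-1}\mu\leq T_\#\mu\leq\Lambda\mu$ for some $\Lambda$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, Lemma \ref{lemstable}(a) and Baire's theorem. Indeed, it suffices to intersect the sets of $(jr^{\alpha_j},j,1/j)$-rigid spaces, where $\alpha_j=1$ if $N<\infty$ and $\alpha_j=1/j$ if $N=\infty$.

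For the first assertion, shrinking the metric slightly reduces us to approximating a manifold $(M,g,\mu)$ with $\Ric_{W,N}\succeq\rho'g$ for some $\rho'>\rho$. Choose $\theta$ with $L(2\theta)^\alpha+2\theta<\eps$, and a $\theta$-dense set of distinct points $p_1,\dots,p_k$. With $\kappa$ as in Lemma \ref{lemtimechange}, choose numbers $0<\beta_i<(n-2)/\kappa\leq1$ such that
$$n_0:=n,\qquad n_i:=\frac{n-2\beta_i}{1-\beta_i}=2+\frac{n-2}{1-\beta_i}$$
satisfy $\alpha n_i>n_{i-1}$. If $\alpha=1$, any increasing sequence will do. If $N=\infty$, then $\beta_i$ may approach $1$, so $n_i$ may be as large as needed.

Let $r_i=d(p_i,\cdot)$ and $a_i=\kappa\beta_i<n-2$. Let $\chi\geq0$ be a cut-off function equal to $1$ near $0$, such that the functions $\chi(r_i)$ are smooth and have disjoint supports. For $\eta,\tau\in[0,1]$ define
$$w=1+\eta\sum_i\chi(r_i)\,(r_i^2+\tau^2)^{-a_i/2},\qquad e^u=w^{1/\kappa}.$$
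Let $X_{\eta,\tau}$ be $M$ with the length distance of $e^{2u}g$ and the probability measure proportional to $e^{2u}\mu$. It is a smooth weighted manifold when $\tau>0$.

\emph{Step 1: curvature.} We claim that $X_{\eta,\tau}$ satisfies $\CD(\rho,N)$ for all small $\eta,\tau>0$. Below, $c$ and $C$ are positive constants independent of $\eta$ and $\tau$. We have $\Delta_Wu+\kappa|\nabla u|^2=\Delta_Ww/(\kappa w)$. So by Lemma \ref{lemtimechange} it is enough to show that
\begin{equation}
\label{eqneed}
\rho'-\rho-\frac{\Delta w}{\kappa w}-C\frac{|\nabla w|}{w}-\rho\,(w^{2/\kappa}-1)\geq0 .
\end{equation}
Near $p_i$ we drop the index and write $\sigma^2=r^2+\tau^2$ and $w=1+q$, where $q=\eta\sigma^{-a}$. Since $\Delta r^2=2n+O(r^2)$,
$$-\Delta w=\frac{aq}{\sigma^2}\Big(\frac{\Delta r^2}2-(a+2)\frac{r^2}{\sigma^2}\Big)\geq\frac{aq}{\sigma^2}\,(n-2-a-Cr^2),\qquad|\nabla w|\leq\frac{aq}\sigma .$$
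For $\sigma\leq1$ we also have $w\leq2\sigma^{-a}$, and hence
$$w^{2/\kappa}-1\leq C\,\frac qw\,w^{2/\kappa}\leq C\,\frac qw\,\sigma^{-2\beta}.$$
The left side of \eqref{eqneed} is therefore at least $\frac{q}{w\sigma^2}(c-C\sigma-C\sigma^{2-2\beta})$. This is positive when $r,\tau\leq r_*$, for some $r_*>0$ independent of $\eta$. Outside the balls $B(p_i,r_*)$ we have $\|w-1\|_{C^2}\leq C\eta$, so \eqref{eqneed} holds there for small $\eta$.

\emph{Step 2: continuity.} Near $p_i$ we have $1\leq e^u\leq Cr_i^{-\beta_i}$, uniformly in $(\eta,\tau)$. So the $g$-ball $B(p_i,t)$ has new measure at most $Ct^{n-2\beta_i}$. Any two of its points are joined by two radial segments of total new length at most $Ct^{1-\beta_i}$. The part of a path between its first and last visits to such a ball can be replaced by these segments. Outside the balls, $e^u$ depends continuously on $(\eta,\tau)$ in the uniform norm.

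It follows that the distance depends continuously on $(\eta,\tau)\in[0,1]^2$ in the uniform norm, and the measure in total variation. In particular $X_{\eta,\tau}\to X_{\eta,0}$ as $\tau\to0$, and $X_{\eta,0}\to(M,g,\mu)$ as $\eta\to0$.

\emph{Step 3: rigidity.} Fix a small $\eta>0$, so that the $p_i$ are $2\theta$-dense in $X_{\eta,0}$. Near $p_i$ the factor $e^u$ is comparable to $r_i^{-\beta_i}$, so the new distance to $p_i$ is comparable to $r_i^{1-\beta_i}$. As $r\to0$, the new ball of radius $r$ thus has measure comparable to $r^{n_i}$ when centered at $p_i$, and to $r^n$ when centered at any other point.

If $x\notin\{p_i,\dots,p_k\}$, the left side of \eqref{eqthin} is at least a constant times $r^{n_{i-1}}$, and the right side is $O(r^{\alpha n_i})$. So \eqref{eqthin} holds for small $r$. Lemma \ref{lempin} with $b=0$ shows that $X_{\eta,0}$ is $(Lr^\alpha,\Lambda,\eps)$-rigid. By Lemma \ref{lemstable}(a), so is $X_{\eta,\tau}$ for small $\tau$.
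\end{proof}

\section{Two-sided curvature bounds}
\label{section5}

The thin points of Section \ref{section4} carry very large positive curvature. To keep the Ricci tensor bounded, we now model them on Ricci-flat spaces, glued into a product of $\Sph^3$ with a very short circle. The circle direction has no curvature in this product. A second family of Ricci-flat pieces will make its curvature positive on average, and a weight will then make it positive everywhere.

\subsection{Two Ricci-flat models}
Fix $a>0$, and let $\tau$ be the coordinate on the circle $\R/2\pi a\mathbb Z$. We use the following two complete Ricci-flat four-manifolds \cite{Haw77,GH78}. Each is obtained from the case $a=1$ by scaling lengths by $a$.

The \emph{Schwarzschild metric} is
$$(1+\phi)^4dx^2+\Big(\frac{1-\phi}{1+\phi}\Big)^2d\tau^2,\qquad\phi=\frac a{8|x|},\qquad x\in\R^3,\quad|x|>\frac a8 .$$
It extends smoothly when the circles over $|x|=a/8$ are collapsed to points.

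Given distinct points $z_1,\dots,z_m\in\R^3$, the \emph{multi-Taub-NUT metric} is
$$U\,dx^2+U^{-1}\vartheta^2,\qquad U=1+\frac a2\sum_{l=1}^m\frac1{|x-az_l|},\qquad d\vartheta=\pm*dU .$$
Here $\vartheta$ is a connection form on a circle bundle over $\R^3\setminus\{az_1,\dots,az_m\}$, with period $2\pi a$ on the fibres. The metric extends smoothly when one point is added over each $az_l$. We always take $z_1=0$ and $|z_l|\leq1/m$, and we fix one such configuration for each $m$.

\begin{lem}
\label{lemnut}
In the multi-Taub-NUT space, the ball of radius $Ra$ around the point over the origin has volume at most $C(R)\,a^4/m$.
\end{lem}

\begin{proof}
We may take $a=1$. Since $U\geq m/(2|x|+2/m)$, a path from the origin to $\{|x|=t\}$ has length at least $\sqrt{2mt}-\sqrt2$. So the ball lies over $\{|x|\leq t\}$ with $t=(R+2)^2/m$. Its volume is at most
$$2\pi\int_{|x|\leq t}U\,dx\leq2\pi\Big(\frac43\pi t^3+\pi mt^2\Big)\leq\frac{C(R)}m .\qedhere$$
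\end{proof}

\subsection{The construction}

\begin{theorem}
\label{thmpinched}
There are universal constants $0<\rho_0<1<C_1$ with the following property. For all $L,\Lambda,\eps$, the round sphere $\Sph^3$ is a limit in $\M$ of closed weighted four-manifolds that are $(Lr,\Lambda,\eps)$-rigid and satisfy
$$\rho_0\,g\preceq\Ric_W\preceq C_1\,g .$$
\end{theorem}

Before the proof, we deduce Theorem A(iii). On such a manifold, let $f$ be a smooth $1$-Lipschitz approximation of $d(p,\cdot)/4$ for some point $p$. If the manifold is close enough to $\Sph^3$, then $|f|\leq1$ and $\Var_\mu(f)$ is bounded below by a universal constant. Apply Lemma \ref{lemnotransport} with $K\sqrt{\rho_0}$ in place of $K$, and multiply the metric by $\rho_0$. This gives (iii) with $C_0=C_1/\rho_0$.

\begin{proof}[Proof (of Theorem \ref{thmpinched})]
Choose $\theta>0$ with $(4L+1)\,2\theta<\eps/4$, and a $\theta$-dense set of distinct points $q_1,\dots,q_k\in\Sph^3$. The construction involves two small universal constants $c_0$ and $\lambda\leq\frac18$, fixed in Step 3, and integers $m_1,\dots,m_k$, fixed in Step 4. It also involves a parameter $s\to0$, and we put
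$$a=c_0s^3,\qquad\sigma=\sqrt s .$$
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $s\to0$ with all other data fixed. The letter $C$ denotes universal constants, independent of $c_0$ and $\lambda$.

\emph{Step 1: the metric.} Let $Y$ be a maximal $2s$-separated subset of $\Sph^3$. Let $Y'$ consist of the points of $Y$ at distance at least $3\sigma$ from every $q_i$. Around each $y\in Y'$ and each $q_i$ we use normal coordinates $x$, and we write $r=|x|$.

With a rescaled cut-off function, make the round metric Euclidean on $\{r\leq\lambda s\}$ around each $y\in Y'$, without changing it for $r\geq2\lambda s$. Do the same around each $q_i$, with radii $\sigma$ and $2\sigma$. The resulting metric $\gamma$ satisfies $|\partial^j(\gamma-dx^2)|\leq Cr^{2-j}$ for $j\leq2$, so $|\Ric_\gamma|\leq C$. We modify the product metric $\gamma+d\tau^2$ in two ways.

(a) Fix a smooth $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Around each $y\in Y'$, use for $a/8<r\leq s$ the metric
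$$(1+\phi)^4\gamma+\Big(\frac{1-\phi}{1+\phi}\Big)^2d\tau^2,\qquad\phi=\frac a{8r}\,\chi(r/s).$$
For $r\leq\lambda s$ this is the Schwarzschild metric, so it closes up smoothly at $r=a/8$.

(b) Fix $e\in\R^3$ with $|e|=\frac14$. Choose a smooth function $U_0\geq0$ and a closed two-form $F_0$ on $\R^3\setminus\{\pm e\}$, both vanishing for $|x|\geq\frac12$, such that
$$U_0=\frac1{2|x\mp e|}\quad\text{and}\quad F_0=\pm*dU_0\qquad\text{when }|x\mp e|\leq\tfrac1{10}.$$
To obtain $F_0$, start from $*d\big(\frac1{2|x-e|}-\frac1{2|x+e|}\big)$. This form is exact on $\{|x|>\frac13\}$, because its two fluxes cancel. Near each pole, the contribution of the other pole is exact. Cutting off the corresponding primitives gives $F_0$.

Around $q_i$, let $z_1,\dots,z_{m_i}$ be the configuration fixed above, let $\Psi_l(x)=(x-az_l)/\sigma$, and put
$$U=1+\frac a\sigma\sum_{l=1}^{m_i}U_0\circ\Psi_l,\qquad F=a\sum_{l=1}^{m_i}\Psi_l^*F_0 .$$
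The flux of $F$ around each pole is $\pm2\pi a$. So $F=d\vartheta$ for a connection $\vartheta$ on a circle bundle with period $2\pi a$. For $r\leq\sigma$ we use the metric $U\gamma+U^{-1}\vartheta^2$. On $\{|x\mp\sigma e|\leq\sigma/20\}$ this is a multi-Taub-NUT metric, so it closes up smoothly. On the simply connected shell $\{\frac34\sigma\leq r\leq\sigma\}$ we have $U=1$ and $F=0$. There we may take $\vartheta=d\tau$ and glue to the product.

We obtain a closed four-manifold $(M,g)$ and a projection $\Pi\colon M\to\Sph^3$. Let $\mu$ be the normalized volume of $M$.

\emph{Step 2: convergence to $\Sph^3$.} Since $\phi\geq0$ and $U\geq1$, the map $\Pi$ is $(1+o(1))$-Lipschitz. We call the points $y\in Y'$, and the points $\pm\sigma e$ near each $q_i$, the \emph{centers}. They are $2s$-separated, and there are $O(s^{-3})$ of them.

Outside the balls of radius $s^2$ around the centers, $\phi$ and $U-1$ are $O(s)$. There $\Pi$ is, up to a factor $1+o(1)$, a Riemannian submersion with fibres of length $2\pi a$. The preimage of each of these balls has diameter $O(s^2)$ and volume $O(as^6)$. A minimizing geodesic of $\Sph^3$ meets only $O(1/s)$ of them. Hence $\Pi$ is an $o(1)$-isometry, and $\Pi_\#\mu$ tends to the uniform measure.

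\emph{Step 3: curvature.} In region (b), the metric is Ricci-flat near the centers. Elsewhere in $\{r\leq\sigma\}$, the quantities $\partial U$, $\partial^2U$, $F$ and $\partial F$ are $O(a\sigma^{-3})=o(1)$, and hence so is the curvature.

In region (a), the metric is Ricci-flat for $r\leq\lambda s$. For $\lambda s\leq r\leq s$ we have $\partial^j\phi=O(s^{2-j})$. So there
$$g=\gamma+d\tau^2+4\phi\,(dx^2-d\tau^2)$$
up to an error that is $o(1)$ in $C^2$. The tensor $\mathsf k=4\phi\,(dx^2-d\tau^2)$ is $o(1)$ in $C^1$ and bounded in $C^2$. It satisfies $\operatorname{div}\mathsf k=\frac12d\operatorname{tr}\mathsf k$ for the flat metric, so its linearized Ricci tensor is $-\frac12\Delta\mathsf k$, where $\Delta$ is the Euclidean Laplacian. Therefore
\begin{equation}
\label{eqlinric}
\Ric_g=\Ric_\gamma+2\Delta\phi\,(d\tau^2-\gamma)+o(1).
\end{equation}
The function $\Delta\phi$ vanishes for $r\leq s/2$, and $|\Delta\phi|\leq Cc_0$. We fix $c_0$ so that $|2\Delta\phi|\leq1$. We have now shown that $|\Ric_g|\leq C$ on all of $M$, for small $s$.

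Let $\xi$ be the least eigenvalue of $\Ric_g$. For $2\lambda s\leq r\leq s$ we have $\Ric_\gamma=2\gamma$, so \eqref{eqlinric} gives $\xi=2\Delta\phi+o(1)$. By the divergence theorem,
$$\int_{s/2\leq r\leq s}2\Delta\phi\,dx=\pi a=\pi c_0s^3 .$$
The part of $M$ over $\{r\leq2\lambda s\}$ has volume at most $2\pi a\cdot C\lambda^3s^3$. Where the product metric was not modified, $\xi=0$.

For $y\in Y'$, let $E_y$ be the preimage under $\Pi$ of the Voronoi cell of $y$ with respect to $Y$. That cell contains $B(y,s)$ and is contained in $B(y,2s)$. Hence
$$\int_{E_y}\xi\,d\Vol\geq2\pi a\,\big(\pi c_0-C\lambda^3-o(1)\big)s^3,\qquad\Vol(E_y)\leq2\pi a\cdot Cs^3 .$$
Fix $\lambda$ with $C\lambda^3\leq c_0$. Then there is a universal $\rho_0\in(0,1)$ such that, for small $s$,
\begin{equation}
\label{eqaverage}
\int_{E_y}\xi\,d\mu\geq4\rho_0\,\mu(E_y)\qquad\text{for all }y\in Y'.
\end{equation}
By Step 2, the sets $E_y$ have diameter $o(1)$. Their union has $\mu$-measure $1-o(1)$, because it contains the preimage of the complement of the balls $B(q_i,4\sigma)$.

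\emph{Step 4: rigidity.} We choose $m_1,\dots,m_k$ successively. Suppose that $m_1,\dots,m_{i-1}$ have been chosen, and let $x\in M$ lie over none of the balls $B(q_j,2\sigma)$ with $j\geq i$. We claim that for small $s$,
\begin{equation}
\label{eqthick}
\Vol(B(x,R_ia))\geq a^4,
\end{equation}
where $R_i$ depends only on $m_1,\dots,m_{i-1}$.

Indeed, at distance at least $10(1+m_1+\dots+m_{i-1})\,a$ from the centers concerned, $\phi$ and $U-1$ are at most $\frac1{10}$. The preimage of a ball of radius $a$ in that region has volume at least $a^4$ and diameter at most $10a$. A point that is closer to a center lies in a fixed compact part, scaled by $a$, of the Schwarzschild space or of one of the first $i-1$ multi-Taub-NUT spaces. In either case, $x$ lies within a bounded multiple of $a$ of such a preimage. This proves \eqref{eqthick}.

Let $p_i\in M$ be the point over the center $\sigma e$ near $q_i$. For small $s$, the ball $B(p_i,4LR_ia)$ lies in the region where $g$ is exactly multi-Taub-NUT. By Lemma \ref{lemnut}, we can choose $m_i$ so large that
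$$4\Lambda\Vol(B(p_i,4LR_ia))<a^4 .$$

Fix $b>0$ with $4Lb<\eps/4$ and $16Lb<\min_{i\neq j}d(q_i,q_j)$. For small $s$, the $p_i$ are $2\theta$-dense and more than $8Lb$ apart. Moreover, a point with $d(x,p_j)>b$ does not lie over $B(q_j,2\sigma)$. Thus \eqref{eqthin} holds with $r=R_ia$, for the modulus $4Lr$ and the constant $4\Lambda$. By Lemma \ref{lempin}, $(M,g,\mu)$ is $(4Lr,4\Lambda,\eps/2)$-rigid.

\emph{Step 5: the weight.} Take a smooth function $\xi'$ with $\xi-\rho_0\leq\xi'\leq\xi$, and let $(H_t)$ be the heat semigroup of $(M,g)$. For $t\in(0,1)$ put
$$u=-\int_0^tH_{t'}\xi'\,dt',\qquad\text{so that}\qquad\Delta_gu=\xi'-H_t\xi' .$$
Since $\Ric_g\succeq-Cg$, we have $\|\nabla H_{t'}f\|_\infty\leq C\|f\|_\infty/\sqrt{t'}$ for $t'\leq1$ \cite[Theorem 4.7.2]{BGL14}. Hence $|u|\leq Ct$ and $|\nabla u|^2\leq Ct$.

The diameter of $M$ is at most $4$. So the heat kernel at time $t$, relative to $\mu$, is bounded by a constant depending only on $t$ \cite{LY86}. By the gradient estimate and the semigroup property, so is its Lipschitz constant. On each $E_y$ the kernel is therefore constant up to $o(1)$, and \eqref{eqaverage} gives $H_t\xi'\geq3\rho_0-o(1)$ everywhere on $M$.

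Let $g'=e^{2u}g$ and $\mu'\propto e^{2u}\mu$. Lemma \ref{lemtimechange}, with $n=4$ and $N=\infty$, gives
$$\Ric'_{W'}=(\Ric_g-\xi'g)+(H_t\xi')\,g-2\,du\otimes du .$$
Thus $(3\rho_0-Ct-o(1))\,g\preceq\Ric'_{W'}\preceq Cg$. Taking first $t$ and then $s$ small, we obtain $\rho_0g'\preceq\Ric'_{W'}\preceq C_1g'$. Since $|u|\leq Ct$, the space $(M,g',\mu')$ is then as close to $\Sph^3$ as we wish. It is $(Lr,\Lambda,\eps)$-rigid by Step 4 and Lemma \ref{lemstable}(b) with $A=2$.
\end{proof}

\section{Applications}
\label{section6}

We draw a consequence for limit spaces, and then turn to the statements that survive without a second hypothesis.

\subsection{Ricci limit spaces}
In the smooth setting our examples rule out uniform bounds. In the limit they rule out the existence of a Lipschitz map altogether.

\begin{cor}
Let $M$ be a closed unweighted manifold of dimension $n\geq3$ with $\Ric\succeq\rho g$, where $\rho>0$. Arbitrarily close to $M$ in $\M$ there is a space $(X,d,\mu)$ with the following properties. It is a limit of closed unweighted $(n+2)$-manifolds with $\Ric\succeq\rho g$. For no non-constant Lipschitz function $V$ is there a Lipschitz map pushing $\mu$ forward to $\nu\propto e^{-V}\mu$.
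\end{cor}

\begin{proof}
Take a generic space $X$ close to $M$ in Theorem \ref{thmgeneric}, with $N=n+2$. A Lipschitz function on $X$ is bounded, so a Lipschitz transport map would be the identity, and $V$ would be constant.

It remains to approximate a closed weighted manifold $(M',g',e^{-W}\Vol)$ satisfying $\CD(\rho,n+2)$ by unweighted ones. As in \cite{Lot03}, use the metrics $g'+t^2e^{-W}g_{\Sph^2}$ on $M'\times\Sph^2$. Their Ricci tensor is block diagonal. It equals $\Ric_{W,n+2}$ horizontally, and its vertical eigenvalue is $t^{-2}e^W+O(1)$. So it is at least $\rho$ for small $t$, and these manifolds converge to $M'$ as $t\to0$.
\end{proof}

\subsection{Transfer of functional inequalities}
A main use of the maps in \cite{FMS24,Lop23} is to give $\nu$ a dimension-free isoperimetric inequality. This conclusion does not require a map. Let $I$ be the Gaussian isoperimetric profile. For an open set $A$ with smooth boundary, let $\Per_\nu(A)$ be the area of $\partial A$ weighted by the density of $\nu$. Let $0=\lambda_0(\nu)\leq\lambda_1(\nu)\leq\cdots$ be the min-max values of $\int|\nabla f|^2d\nu$ on $L^2(\nu)$.

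\begin{theorem}
\label{thmiso}
Let $(M,g,\mu)$ satisfy $\CD(\rho,\infty)$ with $\rho>0$. Let $V$ be smooth and $K$-Lipschitz, and assume that $\nu=e^{-V}\mu$ is a probability measure. Put $\Theta=\exp(C(1+K^2/\rho))$, where $C$ is a suitable universal constant. Then, for all open $A$ with smooth boundary and all $k\geq1$,
$$\Per_\nu(A)\geq\frac{\sqrt\rho}\Theta\,I(\nu(A)),\qquad\frac1\Theta\leq\frac{\lambda_k(\nu)}{\lambda_k(\mu)}\leq\Theta .$$
\end{theorem}

\begin{proof}
We may assume that $\rho=1$, $K>0$ and $0<v:=\nu(A)\leq\frac12$. Let $\bar V=\int V\,d\mu$. Herbst's argument \cite[Proposition 5.4.1]{BGL14} gives $\int e^{t(V-\bar V)}d\mu\leq e^{t^2K^2/2}$ for all real $t$. Together with Jensen's inequality, this yields $0\leq\bar V\leq K^2/2$. By the Cauchy-Schwarz inequality, every Borel set $B$ then satisfies
\begin{equation}
\label{eqcompare}
e^{-2K^2}\nu(B)^2\leq\mu(B)\leq e^{K^2/2}\nu(B)^{1/2}.
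\end{equation}
The Bakry-Ledoux inequality $\Per_\mu\geq I\circ\mu$ \cite{BL96} and the coarea formula for $F\mathbf 1_A$ give, for locally Lipschitz $F\geq0$,
\begin{equation}
\label{eqcoarea}
\int_{\partial A}Fe^{-W}+\int_A|\nabla F|\,d\mu\geq\int_0^\infty I\big(\mu(A\cap\{F>s\})\big)\,ds .
\end{equation}
Recall that $I(t)$ is comparable to $t\sqrt{\log(1/t)}$ on $(0,\frac12]$, and that $I(t)\geq\frac12\min(t,1-t)$. Put $\ell=\log(1/v)$, and let $C'$ be a large universal constant.

Suppose first that $\ell\geq C'(1+K^2)$. By \eqref{eqcompare}, $\mu(A)\leq e^{-\ell/4}\leq\frac12$. So $I(t)\geq ct\sqrt\ell$ for $t\leq\mu(A)$, with $c>0$ universal. Taking $F=e^{-V}$ in \eqref{eqcoarea} gives $\Per_\nu(A)+Kv\geq cv\sqrt\ell$. For $C'$ large, this yields $\Per_\nu(A)\geq\frac c2v\sqrt\ell$, as required.

Suppose now that $\ell\leq C'(1+K^2)$. By \eqref{eqcompare}, both $A$ and its complement have $\mu$-measure at least $p=e^{-2K^2}v^2$. Let $t=\sqrt{2\log(8/p)}$, which is at most $C(1+K)$. The set $E=\{V>\bar V+Kt\}$ satisfies $\mu(E)\leq p/8$. Take
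$$F=\min\{1,(t+1-(V-\bar V)/K)_+\}.$$
Then $F=1$ outside $E$, $|\nabla F|\leq\mathbf 1_E$ almost everywhere, and $F\leq e^{\bar V+K(t+1)}e^{-V}$. So \eqref{eqcoarea} gives
$$e^{\bar V+K(t+1)}\Per_\nu(A)\geq\frac{7p}{16}-\frac p8 .$$
Hence $\Per_\nu(A)\geq e^{-C(1+K^2)}$, which proves the isoperimetric inequality.

The isometry $f\mapsto fe^{-V/2}$ from $L^2(\nu)$ to $L^2(\mu)$ shows that $|\sqrt{\lambda_k(\nu)}-\sqrt{\lambda_k(\mu)}|\leq K/2$. We have $\lambda_1(\mu)\geq1$, and $\lambda_1(\nu)\geq e^{-C(1+K^2)}$ by Cheeger's inequality. The comparison of eigenvalues follows.
\end{proof}

\begin{remark}
The order $K^2/\rho$ in the exponent is already necessary on the Gaussian line, by an example of Neeman recorded in \cite{FMS24}.
\end{remark}

\subsection{Convex hypersurfaces}
For the class used in Theorem \ref{thmsphere}, two known results show that loss of volume is the only obstruction. Let $M\subseteq\Sph^{n+1}$ be smooth, closed and strictly convex, with $\Vol(M)=v\Vol(\Sph^n)$. By \cite[Theorem 1.2]{AHZ26}, there is a homeomorphism $F\colon\Sph^n\to M$ that preserves normalized volume, is $1$-Lipschitz, and has a $(1/v)$-Lipschitz inverse. By \cite[Theorem 2]{FMS24}, the uniform measure on $\Sph^n$ is pushed onto its perturbation by $V\circ F$ by a map $T_0$ with Lipschitz constant
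$$L_0=\exp\Big(35\Big(\frac K{\sqrt{n-1}}+\frac{K^2}{n-1}\Big)\Big).$$
Thus $F\circ T_0\circ F^{-1}$ pushes $\mu$ forward to $\nu$ and is $(L_0/v)$-Lipschitz. Theorem \ref{thmsphere} shows that, for $n\geq3$, the dependence on $v$ cannot be removed. In its examples both $\mu$ and $\nu$ are $L_0$-Lipschitz images of the round sphere, and yet $\nu$ is not an $L$-Lipschitz image of $\mu$, for a prescribed and arbitrarily large $L$.

\begin{thebibliography}{HNW25}

\bibitem[ADH13]{ADH13} R. Abraham, J.-F. Delmas and P. Hoscheit. A note on the Gromov-Hausdorff-Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18, 2013.

\bibitem[AS94]{AS94} S. Aida and I. Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. \emph{J. Funct. Anal.} 126, 1994.

\bibitem[And92]{And92} M. T. Anderson. Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem. \emph{Duke Math. J.} 68, 1992.

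\bibitem[Ary26]{Ary26} S. Aryan. Spectral obstructions to contracting transport maps on curved spaces. arXiv:2605.24705.

\bibitem[AHZ26]{AHZ26} S. Aryan, B.-X. Han and Z.-N. Zhu. Contracting transport maps on Riemannian manifolds. arXiv:2607.27711.

\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[BL96]{BL96} D. Bakry and M. Ledoux. L\'evy-Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem[Bob96]{Bob96} S. Bobkov. Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.} 24, 1996.

\bibitem[Caf00]{Caf00} L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 2000.

\bibitem[CMT23]{CMT23} G. Carron, I. Mondello and D. Tewodrose. Kato meets Bakry-\'Emery. Preprint, 2023.

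\bibitem[CE25]{CE25} G. Conforti and K. Eichinger. A coupling approach to Lipschitz transport maps. arXiv:2502.01353.

\bibitem[DN23]{DN23} G. De Philippis and J. N\'u\~nez-Zimbr\'on. The behavior of harmonic functions at singular points of RCD spaces. \emph{Manuscripta Math.} 171, 2023.

\bibitem[DM26]{DM26} W. Dudarov and D. Mikulincer. Geometric obstructions to Lipschitz transport between weighted Hessian $\CD(\kappa,\infty)$ manifolds. arXiv:2606.11085.

\bibitem[FMS24]{FMS24} M. Fathi, D. Mikulincer and Y. Shenfeld. Transportation onto log-Lipschitz perturbations. \emph{Calc. Var. Partial Differential Equations} 63, 2024. Cited as in arXiv:2305.03786v3.

\bibitem[GH78]{GH78} G. W. Gibbons and S. W. Hawking. Gravitational multi-instantons. \emph{Phys. Lett. B} 78, 1978.

\bibitem[Gw\'o26]{Gwo26} M. Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052.

\bibitem[Haw77]{Haw77} S. W. Hawking. Gravitational instantons. \emph{Phys. Lett. A} 60, 1977.

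\bibitem[HNW25]{HNW25} E. Hupp, A. Naber and K.-H. Wang. Lower Ricci curvature and nonexistence of manifold structure. \emph{Geom. Topol.} 29, 2025.

\bibitem[KM12]{KM12} Y.-H. Kim and E. Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354, 2012.

\bibitem[LY86]{LY86} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156, 1986.

\bibitem[LWX26]{LWX26} S. Lin, H. Wang and G. Xu. Eigenvalues on spheres. arXiv:2607.11544.

\bibitem[L\'op23]{Lop23} P. L\'opez-Rivera. A Bakry-\'Emery approach to Lipschitz transportation on manifolds. arXiv:2310.02478.

\bibitem[Lot03]{Lot03} J. Lott. Some geometric properties of the Bakry-\'Emery-Ricci tensor. \emph{Comment. Math. Helv.} 78, 2003.

\bibitem[Mil18]{Mil18} E. Milman. Spectral estimates, contractions and hypercontractivity. \emph{J. Spectr. Theory} 8, 2018.

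\bibitem[Mos65]{Mos65} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120, 1965.

\bibitem[Sch14]{Sch14} R. Schneider. \emph{Convex bodies: the Brunn-Minkowski theory}. Second edition, Cambridge University Press, 2014.

\bibitem[Stu18]{Stu18} K.-T. Sturm. Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes. \emph{J. Funct. Anal.} 275, 2018.

\bibitem[Vil09]{Vil09} C. Villani. \emph{Optimal transport: old and new}. Springer, 2009.

\end{thebibliography}

\end{document}
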